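\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title[Sharper zero-counting formulae]{Sharper zero-counting formulae for Dirichlet $L$-functions and Dedekind zeta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The errors in the zero-counting formulae for $L(s,\chi)$ and $\zeta_K(s)$ are bounded explicitly, with a smaller secondary term than was previously known to follow from the Riemann hypothesis. For fields of large degree the leading term is reduced as well. The best bounds that avoid the Riemann hypothesis are also improved.
\end{abstract}
\maketitle

\section{Introduction and Results}
Let $N(T,\chi)$ and $N_K(T)$ count, with multiplicity, the zeroes $\rho=\beta+i\gamma$ of $L(s,\chi)$ and of $\zeta_K(s)$ that have $0<\beta<1$ and $|\gamma|\le T$. Throughout, $T\geq1$, the character $\chi$ is primitive and nonprincipal modulo $k$, and the number field $K$ has degree $n_K$ and absolute discriminant $d_K$. Put
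\begin{gather*}
E(T,\chi)=N(T,\chi)-\frac T\pi\log\frac{kT}{2\pi e},\\
E_K(T)=N_K(T)-\frac T\pi\log\left\{d_K\left(\frac T{2\pi e}\right)^{n_K}\right\},\qquad \LL=\log d_K+n_K\log T.
\end{gather*}
Four theorems are proved. The first three use the recent proofs of the Riemann hypothesis for these functions (Theorem A below); the fourth does not.

\begin{theorem}\label{T1}
Let $\ell=\log kT$. If $\ell>e^2$ then
\begin{equation}\label{main1}
|E(T,\chi)|\le\frac{\ell}{2(\log\ell-2)}+\frac{2\ell}{(\log\ell-2)^3}.
\end{equation}
Whatever the size of $\ell$, one has $|E(T,\chi)|\le C_1\log kT+C_2$ for each pair in Table \ref{Tab1}.
\end{theorem}

\begin{theorem}\label{T2}
Let $\ell=\LL/(n_K+1)$. If $\ell>e^2$ then
\begin{equation}\label{main2}
|E_K(T)|\le\frac{\LL}{2(\log\ell-2)}+\frac{2\LL}{(\log\ell-2)^3}.
\end{equation}
Whatever the size of $\ell$, one has $|E_K(T)|\le D_1\LL+D_2n_K+D_3$ for each triple in Table \ref{Tab1}.
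\end{theorem}

\begin{theorem}\label{T3}
Let $R=3+n_K^{-1}\log d_K$. As $\LL\to\infty$ one has, uniformly in $K$ and $T$,
\begin{equation}\label{main3}
|E_K(T)|\le\left\{\frac1{2\pi}+O\left(\frac1{\log R}\right)\right\}\frac{\log d_K}{\log R}+(1+o(1))\frac{2\log d_K+n_K\log T}{2\log\LL}.
\end{equation}
Moreover, if $0<\delta<\frac12$, if $n_K\geq\LL^{1/2+\delta}$, and if $\ell=\LL/(n_K+1)$ is large enough in terms of $\delta$, then
\begin{equation}\label{main4}
|E_K(T)|\le\left(\frac12-\frac{\delta^{3/2}}{16}\right)\frac{\LL}{\log\ell}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $1/(2\pi)<C_1\le1/\pi$ and
\begin{equation}\label{C2free}
C_2=\sqrt{\frac{2\pi}{1-(2\pi C_1)^{-2}}}+\frac4\pi\left(\log\frac1{\pi C_1}+0.1\right)+0.28.
\end{equation}
Then, independently of Theorem A,
\[
|E(T,\chi)|\le C_1\log kT+C_2,\qquad |E_K(T)|\le C_1\LL+C_2n_K+3.
\]
In particular $|E(T,\chi)|\le\frac1{2\pi}\log kT+\frac32(\log kT)^{1/3}+4$.
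\end{theorem}

Trudgian \cite{Tr} obtained $(C_1,C_2)=(0.317,6.401)$ and $(D_1,D_2,D_3)=(0.317,6.333,3.482)$. The leading constant was lowered to $0.228$ by Bennett, Martin, O'Bryant and Rechnitzer \cite{BMOR} and by Hasanalizade, Shen and Wong \cite{HSW}, to $0.194$ by Amberger \cite{Am}, and to $0.1892$ by Bellotti and Wong \cite{BW}. Theorem \ref{T4} brings it down to $1/(2\pi)=0.1591\ldots$; see Table \ref{Tab2}.

Those papers predate the following result. It is due to Alp\"oge, with Claude, for $\zeta(s)$ and $L(s,\chi)$ (see \cite{Al} and the exposition \cite{Ba}), and to OpenAI \cite{OA} for $\zeta_K(s)$.

\begin{thmA}
Every zero of a Dirichlet $L$-function or a Dedekind zeta-function with $0<\beta<1$ has $\beta=\frac12$.
\end{thmA}

Only this statement is used, and its proofs are not re-examined here. In view of Theorem A the bound to beat is that of Carneiro, Chandee and Milinovich \cite{CCM} and Carneiro and Finder \cite{CF}, who built on work of Goldston and Gonek \cite{GG}. For large $\ell$ it reads
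\begin{equation}\label{old}
|E_K(T)|\le\frac{\LL}{2\log\ell}+O\left(\frac{\LL\log\log\ell}{\log^2\ell}\right),
\end{equation}
and likewise for $E(T,\chi)$ with $\LL=\ell$. For $\zeta(s)$ the factor $\log\log\ell$ was removed in \cite{CChM}, and explicit bounds were given by Simoni\v c \cite{Si}. Greni\'e and Molteni \cite{GM} gave explicit bounds for the number of zeroes of $\zeta_K(s)$ in short intervals.

Theorems \ref{T1} and \ref{T2} are explicit, and they replace the $O$-term in (\ref{old}) by $(1+o(1))\LL/\log^2\ell$. Part of the gain comes from abandoning the Beurling--Selberg functions, which would put $1+\log4=2.38\ldots$ in place of the $2$ that is subtracted from $\log\ell$.

Theorem \ref{T3} improves the leading term of (\ref{old}). The constant $\frac12$ drops as soon as $n_K\geq\LL^{1/2+\delta}$, and it becomes $1/(2\pi)$ when $n_K=\LL^{1-o(1)}$ and $\ell\to\infty$. Even the order of magnitude may drop. For bounded root discriminant and $T\le n_K^{O(1)}$, (\ref{main3}) gives $E_K(T)\ll n_K$, which is best possible, whereas (\ref{old}) gives $n_K\log T/\log\log T$. An explicit form of (\ref{main3}) is given in (\ref{expl}).

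\begin{table}[ht]
\caption{Constants in Theorems \ref{T1} and \ref{T2}. The parameters $\Delta$ and $a$ are those of \S\ref{Fej} and \S\ref{S4}; as $a\to\infty$, $C_1\to0$.}\label{Tab1}
\centering
\begin{tabular}{cccc}
\hline\hline
 & $C_1=D_1$ & $C_2=D_2$ & $D_3$\\ \hline
$\Delta=4$ & 0.250 & 2.79 & 6.21\\
$a=2$ & 0.146 & 12.9 & 8.8\\
$a=2.5$ & 0.115 & 15.8 & 11.4\\
$a=3$ & 0.095 & 22.5 & 16.9\\
$a=4$ & 0.070 & 62.9 & 50.1\\
$a=5$ & 0.055 & 236.3 & 196.3\\ \hline\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{$C_1$ and $C_2$ without Theorem A}\label{Tab2}
\centering
\begin{tabular}{cccc}
\hline\hline
\multicolumn{2}{c}{Bellotti and Wong \cite{BW}} & \multicolumn{2}{c}{Theorem \ref{T4}}\\
$C_1$ & $C_2$ & $C_1$ & $C_2$\\ \hline
0.200 & 6.751 & 0.20 & 5.14\\
0.194 & 7.907 & 0.18 & 6.50\\
0.1892 & 9.484 & 0.17 & 8.34\\
 & & 0.16 & 25.71\\ \hline\hline
\end{tabular}
\end{table}

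In \S\ref{S2} the problem is reduced to one of approximating the sign function, and in \S\ref{S3} a family of approximations is constructed. Theorems \ref{T1} and \ref{T2} are proved in \S\ref{S4}, Theorem \ref{T3} in \S\ref{S5}, and Theorem \ref{T4} in \S\ref{S6}.

One would most like to show that $E(T,\chi)=o(\ell/\log\ell)$; for $\zeta(s)$ the true maximal order is conjectured to be $(\ell\log\ell)^{1/2}$ \cite{FGH}. This is not achieved here, and in fixed degree the leading constant $\frac12$ is not lowered. As \S\ref{lim} explains, over function fields that constant is attained, in degrees as large as $\LL^{1/2}$. Lowering it in this range therefore needs an argument peculiar to number fields.

\section{Estimating $N(T,\chi)$ and $N_K(T)$}\label{S2}
Let $L(s)$ be $L(s,\chi)$ or $\zeta_K(s)$, and accordingly let
\[
(q,n,r,\kappa)=(k,1,\chi(-1),0)\quad\text{or}\quad(d_K,n_K,r_1,1),
\]
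where $r_1$ is the number of real places of $K$. Write $N(T)$ and $E(T)$ for the counting function and its error, and put $\LL=\log q+n\log T$ and $\ell=\LL/(n+\kappa)$. The coefficients of $-L'/L(s)=\sum\Lambda_L(m)m^{-s}$ satisfy $|\Lambda_L(m)|\le n\Lambda(m)$. For $\zeta_K(s)$ they are non-negative, and are written $\Lambda_K(m)$.

Let $F(z)=\int_{\mathbb R}f(u)e^{iuz}\,du$, with $f$ real, even and continuous, be holomorphic and $O((1+|z|)^{-2})$ for $|\Im z|\le1$. The Guinand--Weil formula (see \cite[Thm 5.12]{IK} and \cite{CF}) states that
\begin{equation}\label{EF}
\sum_\rho F\left(\frac{\rho-\frac12}i\right)=2\kappa F(\tfrac i2)+\frac1{2\pi}\int_{\mathbb R}F(x)\omega(x)\,dx-2\sum_{m\geq2}\frac{\Re\Lambda_L(m)}{\sqrt m}f(\log m).
\end{equation}
Here, with $\psi=\Gamma'/\Gamma$,
\begin{equation}\label{om}
\begin{split}
\omega(x)&=\log\frac q{\pi^n}+\frac{n+r}2\Re\psi\left(\frac14+\frac{ix}2\right)+\frac{n-r}2\Re\psi\left(\frac34+\frac{ix}2\right)\\
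&=\log\frac q{(2\pi)^n}+n\Re\psi(\tfrac12+ix)-\frac{\pi r}2\sech\pi x,
\end{split}
\end{equation}
the second line following from the duplication and reflection formulae.

\begin{Lem}\label{gam}
For real $x$ and $T\geq1$,
\begin{gather}
\omega(x)\le\log q+\frac n2\log\frac{x^2+7/12}{4\pi^2},\label{g1}\\
\left|\frac1{2\pi}\int_{-T}^T\omega(x)\,dx-\frac T\pi\log\left\{q\left(\frac T{2\pi e}\right)^n\right\}\right|\le0.28n.\label{g2}
\end{gather}
\end{Lem}
\begin{proof}
The probability density $\varrho(y)=\frac\pi2\sech^2\pi y$ has variance $\frac1{12}$ and Fourier transform $u/(2\sinh\frac u2)$. Integrate $\log(z+iy)=\int_0^\infty(e^{-u}-e^{-(z+iy)u})\,du/u$ against it. The result is Gauss's integral for $\psi(\frac12+z)$, so that
\begin{equation}\label{logi}
\Re\psi(\tfrac12+z)=\int_{\mathbb R}\log|z+iy|\,\varrho(y)\,dy
\end{equation}
for $\Re z>0$, and by continuity for $\Re z=0$. By concavity this is at most $\frac12\log(|z|^2+\frac1{12})$. Since (\ref{om}) is largest when $r=-n$, the choice $z=\frac14+\frac{ix}2$ gives (\ref{g1}).

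Next, (\ref{logi}) shows that
\[
\frac12\int_{-T}^T\Re\psi(\tfrac12+ix)\,dx=T\log\frac Te+T\int_{\mathbb R}J(|y|/T)\varrho(y)\,dy,
\]
where
\[
2J(v)=(1+v)\log(1+v)+(1-v)\log|1-v|=\int_0^v\log\left|\frac{1+t}{1-t}\right|dt\geq0.
\]
Also $J(v)\le v^2$. For $v\le1$ this follows from $\log(1\pm v)\le\pm v$, and for $v>1$ from $J(v)=\frac12\int_{v-1}^{v+1}(1+\log t)\,dt\le1+\log v$. As $\int_{\mathbb R}\sech\pi x\,dx=1$, the left side of (\ref{g2}) is at most $n/(12\pi T)+n/4<0.28n$.
\end{proof}

Consider entire functions
\begin{equation}\label{pair}
\Phi(z)=\int_{\mathbb R}\phi(u)e^{iuz}\,du,\qquad H(z)=\frac2\pi\int_0^\infty j(u)\sin uz\,du,
\end{equation}
in which $\phi$ and $j$ are real and continuous and $\phi$ is even. Write $z=x+iy$. Call $(H,\Phi)$ a \emph{pair of width $b$} if
\begin{enumerate}
\item[(i)] $|\Re H(z)-1|\le\Re\Phi(z)$ for $x>0$ and $|y|\le b$;
\item[(ii)] $\Phi(z)$ and $H(z)-1$ are $O(x^{-2})$ as $x\to+\infty$, uniformly for $|y|\le1$;
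\item[(iii)] $\int_{\mathbb R}\Phi(x)\log^+|x|\,dx\le\int_{\mathbb R}\Phi(x)\,dx$.
\end{enumerate}
The last integral equals $2\pi\phi(0)$. Put $W(u)=\{\phi(u)^2+j(u)^2/\pi^2\}^{1/2}$.

\begin{Lem}\label{red}
Suppose that $|\beta-\frac12|\le b$ for every nontrivial zero of $L(s)$, and let $(H,\Phi)$ be a pair of width $b$. Then
\begin{equation}\label{redeq}
|E(T)|\le\phi(0)\LL+0.28n+2\sum_{m\geq2}\frac{|\Lambda_L(m)|}{\sqrt m}W(\log m)+\kappa P,
\end{equation}
where $P$ is any upper bound for $2|\Re(H\pm\Phi)(t+\frac i2)|$ on $t\geq1$.
\end{Lem}
\begin{proof}
By right-continuity one may suppose that no zero has $|\gamma|=T$. Let
\[
F^\pm(z)=\tfrac12(H\pm\Phi)(T+z)+\tfrac12(H\pm\Phi)(T-z).
\]
By (ii), formula (\ref{EF}) applies to $F^\pm$, with $f(u)=\pi^{-1}j(u)\sin Tu\pm\phi(u)\cos Tu$ for $u>0$. Thus $|f(u)|\le W(u)$ and $|2F^\pm(\frac i2)|\le P$.

Since $H$ is odd and $\Phi$ is even, (i) gives $|\Re H(z)-\sgn x|\le\Re\Phi(z)$ for $x\neq0$ and $|y|\le b$. Hence $N(T)$ lies between the values that the left side of (\ref{EF}) takes for $F^-$ and for $F^+$.

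The function $\Phi\pm(H-\sgn)$ is non-negative on the real line, and $\omega$ is even, so
\[
\pm\left\{\int_{\mathbb R}F^\pm\omega\,dx-\int_{-T}^T\omega\,dx\right\}=\int_{\mathbb R}\{\Phi(x)\pm(H(x)-\sgn x)\}\,\omega(T-x)\,dx
\]
may be bounded by majorising $\omega$. One has
\[
\{(T-x)^2+\tfrac7{12}\}^{1/2}\le|x|+1.26T\le\frac{2\pi}eT\max(1,|x|),
\]
whence $\omega(T-x)\le\LL+n(\log^+|x|-1)$ by (\ref{g1}). This majorant is even, so the odd function $H-\sgn$ contributes nothing. By (iii) the integral is at most $2\pi\phi(0)\LL$. An appeal to (\ref{g2}) completes the proof.
\end{proof}

\section{Approximating the sign function}\label{S3}
Let $h$ be even, compactly supported and non-increasing on $[0,\infty)$, with $0\le h\le1$ and $\int h^2\geq4/\pi$. Put
\[
I=\int_{\mathbb R}h(u)\,du,\qquad\phi=\frac{h*h}{I^2},\qquad\Phi(z)=\left(\frac1I\int_{\mathbb R}h(u)e^{iuz}\,du\right)^2.
\]
Then $\phi$ is an even probability density, non-increasing on $[0,\infty)$. As $h$ has total variation at most $2$, one has $0\le\Phi(x)\le4/(Ix)^2$, and $\Phi(z)=O(x^{-2})$ in horizontal strips. Moving the mass of $h$ towards the origin can only decrease $\int h(u)\cosh uy\,du$, so
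\begin{equation}\label{low}
\Phi(iy)\geq\left(\frac{\sinh(Iy/2)}{Iy/2}\right)^2\geq1.
\end{equation}
For $t\geq0$, $u>0$ and $\Re z>0$ define
\begin{gather*}
G(t)=2\int_0^\infty\frac{\cosh yt}{\Phi(iy)}\,dy,\qquad j(u)=\int_0^\infty\phi(u+t)G(t)\,dt,\\
B(z)=\frac2\pi\int_0^\infty\frac z{z^2+y^2}\frac{dy}{\Phi(iy)},
\end{gather*}
the integral for $j$ being taken over those $t$ for which $\phi(u+t)>0$. The function $j$ is non-increasing and vanishes for large $u$. The function $G$ is increasing, and (\ref{low}) gives
\begin{equation}\label{Gb}
G(0)\le\frac{2\pi^2}{3I},\qquad G(I/2)\le\frac{2\pi^2}I.
\end{equation}

The next lemma supplies a partner $H$ for each such $\Phi$. When $\Phi$ has only real zeroes, approximations of this kind go back to Holt and Vaaler \cite{HV}. What is needed here is control of the transform $j$.

\begin{Lem}\label{con}
One has $0\le j(u)\le1/u$. If $H$ is defined by (\ref{pair}) then
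\begin{equation}\label{HB}
H(z)=1-\Phi(z)B(z)\qquad(\Re z>0),
\end{equation}
and $(H,\Phi)$ is a pair of width $0$, for which one may take
\begin{equation}\label{pole}
P=2+2\Phi(\tfrac i2)\left(1+\frac{2\pi}{3I}\right).
\end{equation}
\end{Lem}
\begin{proof}
By (\ref{low}), $0\le B(x)\le1$ for $x>0$. Since $x/(x^2+y^2)=\int_0^\infty e^{-yt}\sin xt\,dt$, the convolution theorem gives, for $u,y>0$,
\begin{align*}
\frac2\pi\int_0^\infty\frac{x\Phi(x)}{x^2+y^2}\sin ux\,dx&=\int_0^\infty\{\phi(u-t)-\phi(u+t)\}e^{-yt}\,dt\\
&=e^{-yu}\Phi(iy)-2\int_0^\infty\phi(u+t)\cosh yt\,dt.
\end{align*}
The middle expression is non-negative. Divide by $\Phi(iy)$ and integrate over $y>0$. The double integral on the left converges absolutely, and one finds that
\[
\int_0^\infty\Phi(x)B(x)\sin ux\,dx=\frac1u-j(u)\geq0.
\]
Thus $H$ is entire. As $\Phi B$ is integrable and smooth on $(0,\infty)$, Fourier inversion yields $\Phi(x)B(x)=1-H(x)$ for $x>0$, and (\ref{HB}) follows by analytic continuation. This proves (i).

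Writing $\pi B(z)=\int_{\mathbb R}\{(z-iy)\Phi(iy)\}^{-1}dy$, one sees that $|B(z)|\le G(0)/(\pi\Re z)$. This gives (ii). It also gives (\ref{pole}), by (\ref{Gb}) and the inequality $|\Phi(t+\frac i2)|\le\Phi(\frac i2)$. Finally $\int\Phi(x)\log^+|x|\,dx\le8/I^2\le2\pi\phi(0)$, which is (iii).
\end{proof}

\subsection{The Fej\'er kernel}\label{Fej}
Let $h$ be the indicator function of $[-\Delta/2,\Delta/2]$, where $\Delta\geq2$. Then $I=\Delta$ and
\[
2\Phi(\tfrac i2)=\frac{32\sinh^2(\Delta/4)}{\Delta^2}\le\frac{8e^{\Delta/2}}{\Delta^2}.
\]
For $0<u<\Delta$ and $v=1-u/\Delta$,
\begin{equation}\label{vaal}
\phi(u)=\frac v\Delta,\qquad j(u)=\int_0^\infty\frac{\sinh^2(v\Delta y/2)}{\sinh^2(\Delta y/2)}\,dy=\frac{1-\pi v\cot\pi v}\Delta.
\end{equation}
These are the functions of Beurling and Selberg, with the transform found by Vaaler \cite{Va}. By the partial fractions of the cotangent,
\[
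\frac{j(u)}{\phi(u)}=\sum_{m\geq1}\left(\frac1{m-v}-\frac1{m+v}\right)\le\frac1{1-v}+\frac1{2-v}\le\frac\Delta u+1.
\]
Since $1+(X+1/\pi)^2\le(X+1)^2$ for $X\geq1/\pi$, it follows that
\begin{equation}\label{WF}
W(u)\le\left(1+\frac\Delta{\pi u}\right)\phi(u).
\end{equation}

\subsection{A bound from positivity}
Return to a general $h$, and apply (\ref{EF}) to $\zeta_K(s)$ with $F=\Phi$. By Theorem A the left side is non-negative. By (\ref{g1}) one has $\omega(x)\le\log d_K+n_K(\log^+|x|-1)$. Hence (iii) gives
\begin{equation}\label{pos}
2\sum_{m\geq2}\frac{\Lambda_K(m)}{\sqrt m}\phi(\log m)\le\phi(0)\log d_K+2\Phi(\tfrac i2).
\end{equation}
This is the inequality behind the discriminant bounds of Odlyzko and Serre. It also underlies the work of Ihara \cite{Ih} and of Tsfasman and Vl\u adu\c t \cite{TV} on towers of fields; the limiting distribution of the zeroes in a tower is determined in \cite{TV}.

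\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}
By Theorem A one may take $b=0$ in Lemma \ref{red}. For the Fej\'er kernel with $\Delta=4$, summing over the 24 prime powers below $e^4$ by means of (\ref{vaal}) gives
\[
2\sum_m\frac{\Lambda(m)}{\sqrt m}W(\log m)=2.502\ldots.
\]
Together with (\ref{redeq}) and (\ref{pole}) this yields the first row of Table \ref{Tab1}.

For the rest, let $a\geq2$ and choose
\[
h(u)=1-\frac{\cosh(u/2)}{\cosh a}\quad(|u|\le2a),\qquad h(u)=0\quad(|u|>2a).
\]
Put $\tau=\tanh a-a\sech^2a$, so that $0<\tau<1$. Direct integration gives $I=4(a-\tanh a)$, as well as $\int h^2=I-2\tau\geq2$ and
\begin{equation}\label{vals}
\phi(0)=\frac{I-2\tau}{I^2},\qquad\Phi(\tfrac i2)=\frac{\tau(2\sinh2a-4a)}{I^2}.
\end{equation}
Now use $W\le\phi+j/\pi$ in (\ref{redeq}). By (\ref{pos}) with $K=\mathbb Q$, the terms involving $\phi$ contribute at most $2n\Phi(\frac i2)$. The following lemma deals with $j$.

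\begin{Lem}\label{odd}
For this choice of $h$,
\[
\frac2\pi\sum_{m\geq2}\frac{\Lambda(m)}{\sqrt m}j(\log m)\le1.89+\frac{11.62}I\Phi(\tfrac i2).
\]
\end{Lem}
\begin{proof}
One has
\[
\int_{\mathbb R}h(u)e^{iuz}\,du=\frac{2(\sin2az-2z\tanh a\cos2az)}{z(1+4z^2)}.
\]
If this vanishes at $z$, then $y(u)=\sin zu$ solves the self-adjoint problem $-y''=z^2y$, $y(0)=0$, $y(2a)=2y'(2a)\tanh a$. Hence $z^2$ is real, and then $z$ is real by (\ref{low}).

By Hadamard's theorem $1/\Phi(iy)$ is therefore a convergent product of factors $(1+y^2/x_\nu^2)^{-1}$ with $x_\nu$ real. As a function of $y^2$, each factor is the Laplace transform of an exponential distribution. So $1/\Phi(iy)=\int e^{-sy^2}d\mu(s)$ for a probability measure $\mu$ on $(0,\infty)$. Since $z/(z^2+y^2)=\int_0^\infty e^{-zt}\cos yt\,dt$,
\begin{equation}\label{mix}
B(z)=\int\frac{d\mu(s)}{\sqrt{\pi s}}\int_0^\infty e^{-zt-t^2/(4s)}\,dt,\qquad\int\frac{d\mu(s)}{\sqrt{\pi s}}=\frac{G(0)}\pi.
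\end{equation}
Now $\int_0^\infty e^{-t^2/(4s)}\sin\frac t2\,dt=4Y(\sqrt s/2)$, where
\[
Y(x)=xe^{-x^2}\int_0^xe^{v^2}dv=e^{-x^2}\sum_{m\geq1}\frac m{2m-1}\frac{x^{2m}}{m!}\le\frac23+\frac{x^2-2}3e^{-x^2}.
\]
Thus $Y\le\frac23$ for $x^2\le2$. The same holds for $x^2>2$, because there $Y'=x-(2x-1/x)Y$ is negative whenever $Y\geq\frac23$. Let $z\to\frac i2$ in (\ref{HB}) and (\ref{mix}), and take imaginary parts. By (\ref{Gb}),
\begin{equation}\label{sh}
\frac2\pi\int_0^\infty j(u)\sinh\frac u2\,du\le\frac{8G(0)}{3\pi}\Phi(\tfrac i2)\le\frac{16\pi}{9I}\Phi(\tfrac i2).
\end{equation}

Finally, $\sum_{m\le x}\Lambda(m)<1.04x$ by \cite[Thm 12]{RS}, and $j$ is non-increasing and at most $1/u$. Partial summation gives
\[
\sum_{m\geq2}\frac{\Lambda(m)}{\sqrt m}j(\log m)\le1.04\left\{\frac{\sqrt2}{\log2}+\int_{\log2}^\infty\frac{e^{-u/2}}u\,du+2\int_0^\infty j(u)\sinh\frac u2\,du\right\}.
\]
The first two terms in braces total less than $2.842$, and the lemma follows from (\ref{sh}).
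\end{proof}

Lemma \ref{red} now shows that $|E(T)|\le C_1\LL+C_2n+\kappa D_3$, where
\begin{equation}\label{consts}
C_1=\frac{I-2\tau}{I^2},\qquad C_2=2\Phi(\tfrac i2)\left(1+\frac{5.81}I\right)+2.17,
\end{equation}
and $D_3$ is the right side of (\ref{pole}). This gives the remaining rows of Table \ref{Tab1}. Since $D_3\le C_2$, it also gives $|E(T)|\le(n+\kappa)(C_1\ell+C_2)$.

Suppose that $\ell\geq e^4$, and take $a=\frac12\log\ell$. Then $\Phi(\frac i2)\le\tau\ell/I^2$ by (\ref{vals}), and $I\geq2(\log\ell-2)$. Hence
\[
C_1\ell+C_2\le\frac\ell I+\frac{11.62\ell}{I^3}+2.17\le\frac\ell{2(\log\ell-2)}+\frac{1.46\ell}{(\log\ell-2)^3}+2.17.
\]
As $\ell/(\log\ell-2)^3\geq e^5/27>5.4$ for all $\ell>e^2$, both (\ref{main1}) and (\ref{main2}) follow. If $e^2<\ell<e^4$ then the right side of (\ref{main1}) exceeds $\ell/4+10$, and the first row of Table \ref{Tab1} suffices for both theorems.

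\section{The Dedekind zeta-function in large degree}\label{S5}
The bound $\Lambda_K(m)\le n_K\Lambda(m)$ is attained only at primes that split completely, and (\ref{pos}) limits how many of these there can be. That bound is therefore used only for small $m$, and (\ref{pos}) is used for the rest.

\subsection{Proof of (\ref{main3})}
Take the Fej\'er kernel and any $U>0$. By (\ref{WF}) and the inequality $\Delta\phi\le1$,
\[
W(u)\le\left(1+\frac\Delta{\pi U}\right)\phi(u)+\frac1\pi\max\left(0,\frac1u-\frac1U\right).
\]
Insert this in (\ref{redeq}). Apply (\ref{pos}) to the first term and $\Lambda_K\le n_K\Lambda$ to the second. For all $\Delta\geq2$ and $U>0$ one obtains
\begin{equation}\label{expl}
\begin{split}
|E_K(T)|\le{}&\frac{\log d_K}{\pi U}+\frac{2\log d_K+n_K\log T}\Delta+2+\frac{8e^{\Delta/2}}{\Delta^2}\left(2+\frac\Delta{\pi U}+\frac{2\pi}{3\Delta}\right)\\
&+n_K\bigg\{0.28+\frac2\pi\sum_{2\le m\le e^U}\frac{\Lambda(m)}{\sqrt m}\left(\frac1{\log m}-\frac1U\right)\bigg\}.
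\end{split}
\end{equation}
Choose $U=2\log R$ and $\Delta=2\log(\LL/\log\LL)$. The term containing $e^{\Delta/2}$ is $O(\LL/\log^2\LL)$. By partial summation the second line is $O(n_KR/\log^2R)$, and $n_KR\ll1+\log d_K$ by Minkowski's bound. This proves (\ref{main3}).

\subsection{Proof of (\ref{main4})}
Fix $\delta$ and let $\ell\to\infty$. Put
\[
U=2\log(\ell/\log\ell),\qquad\Delta=2\log\LL,\qquad\epsilon=\sqrt{2\delta}/\pi<\tfrac12.
\]
The hypothesis on $n_K$ gives $U/\Delta\le\frac12-\delta$. Let $h(u)$ be $1$ for $2|u|\le(1-\epsilon)U$, be $\frac12$ for $(1-\epsilon)U<2|u|\le(1+\epsilon)U$, and be $0$ otherwise. Then $I=U$ and $\phi(0)=(1-\epsilon/2)/U$. Both $\phi$ and $j$ vanish beyond $(1+\epsilon)U$.

Consider the terms of (\ref{redeq}). For $u<U$ one has $W(u)\ll1/u$, so the terms with $m<e^U$ contribute $O(n_Ke^{U/2}/U)=o(\LL/U)$. Also $n_K=o(\LL/U)$, and
\[
P\ll e^{(1+\epsilon)U/2}\le\LL^{3/4}=o(\LL/U).
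\]

For $U\le u\le(1+\epsilon)U$,
\[
\phi(u)=\frac{(1+\epsilon)U-u}{4U^2}\le\frac\epsilon{4U}\cdot\frac{1-u/\Delta}{1-U/\Delta}\le\frac{\epsilon(1-u/\Delta)}{2U(1+2\delta)};
\]
the first inequality compares two linear functions and holds at both endpoints. In the same range (\ref{Gb}) gives
\[
j(u)\le G(\epsilon U)\int_u^\infty\phi(v)\,dv\le\pi^2\epsilon\phi(u),
\]
so that $W(u)\le\sqrt{1+2\delta}\,\phi(u)$. On the other hand, (\ref{pos}) for the Fej\'er kernel reads
\[
2\sum_{m\le e^\Delta}\frac{\Lambda_K(m)}{\sqrt m}\left(1-\frac{\log m}\Delta\right)\le\log d_K+\frac{8e^{\Delta/2}}\Delta\le(1+o(1))\LL.
\]
Altogether
\[
|E_K(T)|\le\frac\LL U\left\{1-\frac\epsilon2\left(1-\frac1{\sqrt{1+2\delta}}\right)+o(1)\right\}.
\]
By concavity $1-(1+2\delta)^{-1/2}\geq0.58\delta$, so the quantity subtracted is at least $0.13\delta^{3/2}$. This exceeds $\delta^{3/2}/8$, and $U\sim2\log\ell$, whence (\ref{main4}).

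\subsection{Limits to improvement}\label{lim}
First let $K$ run through an infinite unramified tower of totally real fields, and take $F(x)=e^{-x^2/X^2}$ in (\ref{EF}). By (\ref{om}) and the proof of Lemma \ref{gam},
\[
-\int_0^\infty F'(T)E_K(T)\,dT=2-(\tfrac14+o(1))n_K
\]
as $X\to\infty$, uniformly in $K$. In the tower $E_K(T)\ll n_K\log(T+2)$ for all $T>0$, so the ranges $T<1$ and $T>X^2$ contribute $o(n_K)$. Fix a large $X$. Once $n_K$ is large, $|E_K(T)|\geq n_K/5$ for some $T\in[1,X^2]$. The bound $E_K(T)\ll n_K$ noted in the introduction is therefore of the right order.

Next fix an odd prime $p$, let $Q$ be a large power of $p$, and let $n\geq2$ divide $Q+1$. The curve $y^n=x^Q+x$ over $\mathbb F_p$ has genus $g=(n-1)(Q-1)/2$ and is maximal over $\mathbb F_{Q^2}$ \cite[\S6.4]{St}. The ordinates of the zeroes of its zeta-function thus lie in a progression of difference $\pi/\log Q$. Their mean density is $\LL/(2\pi)$, where now $\LL=2g\log p$.

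The number of zeroes with $|\gamma|\le T$ must therefore have jumps of at least $\LL/\log Q$. So the error reaches $\LL/(2\log Q)\sim\LL/(2\log\ell)$, where $\ell=\LL/(n+1)$. The case $n=2$ is that of a quadratic character, and the case $n=Q+1$ has $n\asymp\LL^{1/2}$. Over function fields, then, neither the leading constant in (\ref{main1}) and (\ref{main2}) nor the threshold $\LL^{1/2}$ in Theorem \ref{T3} can be lowered.

\section{Proof of Theorem \ref{T4}}\label{S6}
Without Theorem A one needs a pair of width $\frac12$. The factor $\sech(u/2)$ below is borrowed from the unconditional discriminant bounds of Odlyzko and Poitou \cite{Po}. The maximum principle is used for a similar purpose in \cite{Am}.

Put $c=\pi C_1\in(\frac12,1]$, and define $\eta>0$ by $4c^2=1+\pi^2\eta^2$. Let
\[
g(z)=\frac{e^{-z^2/(2\eta^2)}}{\eta\sqrt{2\pi}},\qquad p(z)=\int_{\mathbb R}g(z-t)\sech\pi t\,dt.
\]
Then $p$ is entire and even, and it decays exponentially in horizontal strips. On the real line it is a probability density with variance $\frac14+\eta^2<1$ and Fourier transform $w(u)=e^{-\eta^2u^2/2}\sech(u/2)$. It follows that $\Re p(x\pm\frac i2)=g(x)$.

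\begin{Lem}\label{strip}
The functions $H(z)=2\int_0^zp(t)\,dt$ and $\Phi(z)=2cp(z)$ form a pair of width $\frac12$, with $\phi=cw/\pi$ and $j(u)=w(u)/u$. One may take $P=3$.
\end{Lem}
\begin{proof}
The formulae for $\phi$ and $j$, and conditions (ii) and (iii), follow from the properties just listed. For (i), the harmonic functions $\Re\Phi\pm(\Re H-1)$ tend to $0$ as $x\to\infty$. It is enough to check that they are non-negative on the boundary of the half-strip $x\geq0$, $|y|\le\frac12$.

On the horizontal sides, $g(x+t)\le g(x)e^{-t^2/(2\eta^2)}$ for $t\geq0$, and $2c\geq\pi\eta$, so
\[
|\Re H-1|=2\int_x^\infty g(t)\,dt\le\eta\sqrt{2\pi}\,g(x)\le2cg(x)=\Re\Phi.
\]
On the vertical side $\Re H=0$. Since $w\geq0$ and $\sech\pi t\geq e^{-\pi^2t^2/2}$,
\[
\Phi(iy)\geq2cp(0)\geq2c\int_{\mathbb R}g(t)e^{-\pi^2t^2/2}\,dt=1.
\]
This proves (i). Lastly, for $t\geq1$,
\[
2|\Re(H\pm\Phi)(t+\tfrac i2)|\le2+4cg(1)\le2+\frac4{\sqrt{2\pi e}}<3.\qedhere
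\]
\end{proof}

\begin{Lem}\label{ps}
For $0<c\le1$ and $x\geq1$,
\[
\sum_{2\le m\le x}\frac{\Lambda(m)}{m+1}\sqrt{c^2+\log^{-2}m}\le c\log x+\log\frac1c+0.1.
\]
\end{Lem}
\begin{proof}
The case $x<2$ is trivial. For $2\le x<4$ the left side is less than $0.78$ and the right side is at least $\log2+0.1$.

Let $x\geq4$, and put $A(x)=\sum_{m\le x}\Lambda(m)/(m+1)$. Then $A(x)\le\log(x/2)$. For $x<32$ this is checked directly. For $x\geq32$ it follows from
\[
\sum_{m\le x}\frac{\Lambda(m)}m<\log x-0.577+\frac1{\log x},\qquad\sum_{m\le32}\frac{\Lambda(m)}{m(m+1)}>0.42,
\]
the first of which is a consequence of \cite[(3.23)]{RS}.

Put $V(u)=\sqrt{1+c^2u^2}$, $u_0=\log2+A(3)=1.1988\ldots$ and $V_0=V(u_0)$. As $V(u)/u$ decreases and $\log2+A(m)\le\log m$, the terms with $m\geq4$ total at most
\[
\int_{u_0}^{\log x}\frac{V(u)}u\,du\le c\log x+\log\frac{1+V_0}{cu_0}-V_0\le c\log x+\log\frac2{cu_0}-\frac{V_0+1}2.
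\]
By the convexity of $V$, the terms with $m=2,3$ total
\[
\tfrac13V(\log2)+\tfrac14V(\log3)\le\tfrac7{12}+\tfrac12(V_0-1).
\]
It remains to note that $\log(2/u_0)-\frac5{12}<0.1$.
\end{proof}

For the pair in Lemma \ref{strip}, partial summation and Lemma \ref{ps} give
\begin{align*}
2\sum_{m\geq2}\frac{\Lambda(m)}{\sqrt m}W(\log m)&=\frac4\pi\sum_{m\geq2}\frac{\Lambda(m)}{m+1}e^{-\eta^2(\log m)^2/2}\sqrt{c^2+\log^{-2}m}\\
&\le\frac4\pi\left(\frac c\eta\sqrt{\frac\pi2}+\log\frac1c+0.1\right).
\end{align*}
The right side is $C_2-0.28$, with $C_2$ as in (\ref{C2free}), and $\phi(0)=C_1$. Lemma \ref{red}, with $b=\frac12$, now gives the first two bounds of Theorem \ref{T4}.

For the last, write $\ell=\log kT$ and $t=\pi\eta$. If $\ell\geq(2\pi/3)^{3/2}$, choose $t=\sqrt{2\pi}\,\ell^{-1/3}\le\sqrt3$. Then
\[
C_1\ell+C_2\le\frac\ell{2\pi}(1+t^2)^{3/2}+1.3\le\frac\ell{2\pi}\left(1+\frac32t^2+t^3\right)+1.3<\frac\ell{2\pi}+\frac32\ell^{1/3}+4.
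\]
For smaller $\ell$ take $C_1=1/\pi$. Then $C_2<3.31$ and $C_1\ell<\ell/(2\pi)+0.49$, which suffices.

\end{document}
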